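\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\qa}{\operatorname{qa}}
\newcommand{\qbl}{\operatorname{qbl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\val}[1]{\langle#1\rangle}
\newcommand{\x}{\bar{x}}
\newcommand{\bb}{\bar{b}}
\newcommand{\dual}{\overline{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Bound on the Automata Size\\
  for Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Every Presburger formula can be translated into a finite automaton.
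  Klaedtke proved that the minimal deterministic automaton has at most
  $2^{n^{(\ell+1)^{a+4}}}$ states if the formula has length $n$, $a$
  quantifier alternations, and quantifier block length $\ell$. In this
  paper, we give a short and self-contained proof of this bound. It
  attaches a single number to a set of integer tuples and follows that
  number through Boolean operations and projections. The proof covers
  arbitrary formulas, every base, and both unary and binary numerals.
  We also shorten the proof of the triple exponential lower bound.

  \medskip\noindent
  \textbf{Keywords:} Presburger Arithmetic, Finite Automata, State
  Complexity, Quantifier Alternation
\end{abstract}

\section{Introduction}

Presburger arithmetic (PA) is the first-order theory of $(\Int,<,+)$.
Since the work of B\"uchi~\cite{Buechi} it has been known that the
solutions of a PA formula, written in a fixed base, form a regular
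language. The usual translation into automata determinizes once per
quantifier alternation, which suggests a tower of exponentials.
Klaedtke~\cite[Theorem~4.6]{Klaedtke} showed that the minimal
deterministic word automaton (DWA) in fact has at most
\begin{equation}\label{eq:bound}
  2^{n^{(\ell+1)^{a+4}}}
\end{equation}
states, where $n$ is the length of the formula, $a$ its number of
quantifier alternations, and $\ell$ its quantifier block length. His
proof runs Reddy and Loveland's version~\cite{RL} of Cooper's
quantifier elimination~\cite{Cooper}. It estimates five interdependent
parameters of the output, first for one quantifier block, then for
prenex formulas, and then for all formulas.

Later proofs use Ehrenfeucht--Fra\"\i ss\'e relations in the style of
Ferrante and Rackoff~\cite{FeR}, whose classes serve as states.
Klaedtke~\cite{KlaedtkeEF} did this for real addition, and
Eisinger~\cite{Eisinger} and Durand-Gasselin and Habermehl~\cite{DH}
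obtained triple exponential bounds for PA in this way. Such relations
are graded by quantifier depth. A bound that is triple exponential in
the depth does not imply~\eqref{eq:bound}, which is only double
exponential for prenex formulas with a fixed number of alternations.
More recently, Haase et al.~\cite{Haase} used polyhedral theory to
eliminate a whole quantifier block in exponential time.

In this paper, we prove~\eqref{eq:bound} from first principles. We use
one parameter, the \emph{weight}, which belongs to a set and not to a
formula defining it. The bound follows from three facts.
\begin{enumerate}
\item A set of weight $s$ has a DWA with at most $2^{s(s+2)}$ states.
\item Weight is subadditive under Boolean operations.
\item Projecting away one coordinate of a set of weight $s$ gives a
  union of at most $s$ sets of weight at most $4s$.
\end{enumerate}
No elimination procedure has to be stated, proved correct, or
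analyzed. Coefficients, constants, and divisors need no separate
estimates, and we use neither games nor polyhedra.

The ingredients have clear ancestors. Our equivalence relations
resemble those of~\cite{FeR}, and we turn their classes into states as
in~\cite{KlaedtkeEF,Eisinger,DH}. The resulting automaton is essentially
the product in~\cite[\S3.4]{Klaedtke}, which builds on the automata of
Wolper and Boigelot~\cite{WB}. The third fact is a semantic counterpart
of an elimination step. Moving a witness close to a boundary is Cooper's
idea, and treating each boundary separately until the end of a block is
due to Reddy and Loveland. Our contribution is the invariant that
reduces the whole analysis to a single recurrence.

The paper is laid out as follows. In~\S\ref{sec:prelim}, we fix
notation. In~\S\ref{sec:auto}, we define weight and prove the first two
facts. In~\S\ref{sec:bound}, we prove the third and
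derive~\eqref{eq:bound}. In~\S\ref{sec:worst}, we treat the lower bound,
and \S\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

The setting is that of~\cite{Klaedtke}.

\subsection{Presburger Arithmetic}

\subsubsection{Logical Language}

Terms are built from variables and numerals by addition, negation, and
multiplication by numerals. An atomic formula compares two terms by one
of $=,\neq,<,\leq,>,\geq$, or has the form $d\mid t$ with $d\geq2$.
Formulas may use $\neg,\wedge,\vee,\rightarrow,\leftrightarrow,\exists$,
and $\forall$. We write $\sem{\varphi}\subseteq\Int^r$ for the set
defined by $\varphi(x_1,\dots,x_r)$. A \emph{homogeneous term} is a
linear form $t=k_1x_1+\dots+k_rx_r$ with integer coefficients, and its
\emph{norm} is $\norm{t}:=|k_1|+\dots+|k_r|$.

\subsubsection{Formula Length}

The \emph{length} $|\varphi|$ is the number of letters of $\varphi$.
Numerals may be written in unary or in binary. In both cases, an
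immediate induction shows that a term of length $u$ equals $t+c$ for a
homogeneous term $t$ and an integer $c$ with
\begin{equation}\label{eq:length}
  \norm{t}\leq2^{u-1}
  \qquad\text{and}\qquad
  \norm{t}+|c|\leq2^u-1\,.
\end{equation}

\subsubsection{Nesting of Quantifiers}

The \emph{negation normal form} $\varphi^*$ is obtained by replacing
$\psi\leftrightarrow\chi$ with
$(\psi\rightarrow\chi)\wedge(\chi\rightarrow\psi)$, replacing
$\psi\rightarrow\chi$ with $\neg\psi\vee\chi$, and pushing all negations
down to the atomic formulas. Let $Q\in\{\exists,\forall\}$ and let
$\dual$ be its dual. On negation normal forms, $\qa_Q$ is $0$ for
literals, takes the maximum at $\wedge$ and $\vee$, and satisfies
\[
  \qa_Q(Qy\,\psi)=\max\{1,\qa_Q(\psi)\}
  \qquad\text{and}\qquad
  \qa_Q(\dual y\,\psi)=1+\qa_{\dual}(\psi)\,.
\]
The number of \emph{quantifier alternations} is
$\qa(\varphi):=\min_Q\qa_Q(\varphi^*)$. Let $\qbl_Q(\varphi)$ count the
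$Q$-quantifiers of $\varphi^*$ that lie in the scope of no
$\dual$-quantifier. The \emph{quantifier block length} $\qbl(\varphi)$
is the maximum of $\qbl_Q(\psi)$ over both $Q$ and all subformulas
$\psi$ of $\varphi$. These are the quantities of~\cite{Klaedtke}, whose
recursive clauses for $\neg$, $\rightarrow$, and $\leftrightarrow$ carry
out the passage to $\varphi^*$.

Let $\bd(\varphi)$ be the largest number of blocks, that is, maximal
runs of like quantifiers, along a branch of the syntax tree of
$\varphi^*$. Each change of quantifier along a branch adds $1$ in the
recursion for $\qa_Q$, so
\begin{equation}\label{eq:bd}
  \bd(\varphi)\leq\qa(\varphi)+1\,.
\end{equation}

\subsection{Automata over Finite Words}

Fix a base $\varrho\geq2$ and let $\Sigma:=\{0,\dots,\varrho-1\}$. A
nonempty word $u$ over $\Sigma^r$ encodes a tuple $\val{u}\in\Int^r$ in
$\varrho$'s complement, most significant digit first. For a single
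letter $\bb$, the tuple $\val{\bb}$ has $0$ where $\bb$ has $0$, and
$-1$ elsewhere. For longer words,
\[
  \val{u\bb}:=\varrho\val{u}+\bb\,.
\]
An automaton \emph{represents} $U\subseteq\Int^r$ if it accepts exactly
the nonempty words $u$ with $\val{u}\in U$. DWAs have total transition
functions. A DWA \emph{for} $\varphi$ is one that represents
$\sem{\varphi}$.

\section{Automata Constructions}\label{sec:auto}

In this section, we define the weight of a set, construct a DWA whose
size is bounded in terms of it, and estimate it for quantifier-free
formulas.

\subsection{Frames and Their Automata}

For integers $z,z'$ and $m\geq2$, write $z\approx_m z'$ if
\[
  z\equiv z'\pmod m
  \qquad\text{and}\qquad
  \bigl(z=z'\ \text{ or }\ z,z'\geq m\ \text{ or }\ z,z'\leq-m\bigr)\,.
\]
This is an equivalence relation with $4m-1$ classes. If $m$ divides
$m'$, then $\approx_{m'}$ refines $\approx_m$.

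\begin{definition}
  A \emph{frame} $(T,m)$ consists of an integer $m\geq2$ and a finite
  nonempty set $T$ of homogeneous terms of norm at most $m$. Tuples
  $\x,\x'\in\Int^r$ are \emph{equivalent} in this frame if
  $t(\x)\approx_m t(\x')$ for all $t\in T$. We call $(T,m)$ a frame
  \emph{for} $U\subseteq\Int^r$ if $U$ is a union of equivalence
  classes. The \emph{weight} $\wt(U)$ is the least integer $s$ such that
  there is a frame for $U$ with
  \[
    |T|\leq s\qquad\text{and}\qquad m\leq2^s\,,
  \]
  and is $\infty$ if there is none. We put
  $\wt(\varphi):=\wt(\sem{\varphi})$.
\end{definition}

Adding unused variables or renaming variables injectively does not
increase the weight.

\begin{lemma}\label{lem:dwa}
  If $(T,m)$ is a frame for $U$, then $U$ is represented by a DWA with
  at most $(4m)^{|T|}$ states. In particular, $2^{s(s+2)}$ states
  suffice if $\wt(U)\leq s$.
\end{lemma}
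\begin{proof}
  For $t\in T$ and a letter $\bb$, we have
  $t(\varrho\x+\bb)=\varrho\,t(\x)+t(\bb)$ and
  $|t(\bb)|\leq(\varrho-1)m$. The map $z\mapsto\varrho z+t(\bb)$
  therefore preserves each of the conditions $z\geq m$ and $z\leq-m$.
  It also preserves congruence modulo $m$. Hence the class
  $[\varrho\x+\bb]$ depends only on the class $[\x]$ and on $\bb$.

  Take as states the at most $(4m-1)^{|T|}$ classes and a new initial
  state. The letter $\bb$ leads from the initial state to $[\val{\bb}]$
  and from $[\x]$ to $[\varrho\x+\bb]$. A nonempty word $u$ then leads
  to $[\val{u}]$, and we accept in the classes contained in $U$.
\end{proof}

\subsection{Quantifier-free Formulas}

\begin{lemma}\label{lem:atom}
  An atomic formula of length $n$ has a frame $(\{t\},m)$ with
  $m\leq2^{n-2}$. In particular, its weight is at most $n$.
\end{lemma}
\begin{proof}
  Let the two sides have lengths $u,v\geq1$, so that $u+v\leq n-1$.
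  Write a comparison as a comparison of a homogeneous term $t$ with an
  integer $c$, and take $m:=\max\{2,\norm{t}+|c|\}$. This works because
  $t=0$ or $m>|c|$. By~\eqref{eq:length},
  $m\leq2^u+2^v-2\leq2^{u+v-1}$. For $d\mid t+c$, take
  $m:=d\cdot\max\{1,\norm{t}\}\leq2^u2^{v-1}$.
\end{proof}

\begin{lemma}\label{lem:bool}
  A Boolean combination of $U_1,\dots,U_j$ has weight at most
  $\wt(U_1)+\dots+\wt(U_j)$, however often each $U_i$ occurs in it.
\end{lemma}
\begin{proof}
  If $(T_i,m_i)$ is a frame for $U_i$, then
  $(T_1\cup\dots\cup T_j,\;m_1\cdots m_j)$ is a frame for every $U_i$,
  and thus for every Boolean combination of them.
\end{proof}

\section{An Upper Bound on the Automata Size}\label{sec:bound}

In this section, we determine the effect of quantifiers on the weight
and deduce~\eqref{eq:bound}.

\subsection{A Single Quantifier}

\begin{lemma}\label{lem:proj}
  If $U\subseteq\Int^{r+1}$ has weight at most $s$, then its projection
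  $V:=\{\x:(\x,y)\in U\text{ for some }y\}$ is a union of at most $s$
  sets of weight at most $4s$.
\end{lemma}
\begin{proof}
  Let $(T,m)$ be a frame for $U$ with $|T|\leq s$ and $m\leq2^s$. Let
  $k_t$ be the coefficient of $y$ in $t\in T$. Replacing $t$ with $-t$
  does not change the equivalence, so we may assume $0\leq k_t\leq m$.
  If all $k_t$ are $0$, then $(T,m)$ is a frame for $V$ and we are done.
  Otherwise, for each $p\in T$ with $k_p>0$, let
  \[
    V_p:=\bigl\{\x:\text{there is a $y$ with $(\x,y)\in U$ and }
    |p(\x,y)|\leq(2m-1)k_p\bigr\}\subseteq V\,.
  \]

  \smallskip\noindent
  \textbf{Step 1:} \emph{The sets $V_p$ cover $V$.}
  Let $\x\in V$. Fix $q\in T$ with $k_q>0$, and among the $y$ with
  $(\x,y)\in U$ choose one that minimizes $|q(\x,y)|$. Suppose that
  $|t(\x,y)|>(2m-1)k_t$ for all $t\in T$ with $k_t>0$. For these $t$,
  the values $t(\x,y)$ and $t(\x,y\pm m)=t(\x,y)\pm mk_t$ have the same
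  sign and the same residue modulo $m$, and their absolute values are at
  least $m$. The other terms do not depend on $y$. So both tuples
  $(\x,y\pm m)$ are equivalent to $(\x,y)$ and lie in $U$. One of them
  makes $|q|$ smaller, a contradiction.

  \smallskip\noindent
  \textbf{Step 2:} \emph{Each $V_p$ has weight at most $4s$.}
  Write $k:=k_p$, and define the $y$-free terms
  \[
    \hat p:=p-ky
    \qquad\text{and}\qquad
    \hat t:=kt-k_tp\quad\text{for }t\in T\setminus\{p\}\,.
  \]
  Their norms are at most $2m^2\leq km^3$, and $km^3\leq m^4\leq2^{4s}$.
  It thus suffices to show that $(\{\hat t:t\in T\},\,km^3)$ is a frame
  for $V_p$.

  Let $\x\in V_p$, take $y$ as in the definition of $V_p$, and put
  $e:=p(\x,y)$. Let $\x'$ be equivalent to $\x$ in the new frame. Then
  $y':=y+(\hat p(\x)-\hat p(\x'))/k$ is an integer, and $p(\x',y')=e$.
  For $t\in T\setminus\{p\}$, we get
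  \[
    k\,t(\x,y)=\hat t(\x)+k_te
    \qquad\text{and}\qquad
    k\,t(\x',y')=\hat t(\x')+k_te\,.
  \]
  Here $\hat t(\x)\approx_{km^3}\hat t(\x')$, and
  \[
    km^3-|k_te|\;\geq\;km^3-km(2m-1)\;=\;km(m-1)^2\;\geq\;km\,.
  \]
  So the two right-hand sides are congruent modulo $km$, and they are
  equal, both at least $km$, or both at most $-km$. Dividing by $k$
  gives $t(\x,y)\approx_m t(\x',y')$. Hence $(\x',y')\in U$, and since
  $p(\x',y')=e$, we conclude that $\x'\in V_p$.
\end{proof}

\subsection{Analysis}

Projection commutes with union. Within a quantifier block we can
therefore keep the sets of Lemma~\ref{lem:proj} apart, and add their
weights only at the end.

\begin{lemma}\label{lem:block}
  If $\wt(\vartheta)\leq s$ and $Q\in\{\exists,\forall\}$, then
  $\wt(Qy_1\dots Qy_j\,\vartheta)\leq(2^js)^{j+1}$.
\end{lemma}
\begin{proof}
  Complementation preserves weight, so let $Q=\exists$. After $j$ rounds
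  of Lemma~\ref{lem:proj}, we have a union of at most
  $s\cdot4s\cdots4^{j-1}s$ sets of weight at most $4^js$. By
  Lemma~\ref{lem:bool}, its weight is at most
  $s\cdot4s\cdots4^js=(2^js)^{j+1}$.
\end{proof}

We now apply this once per block. Fix $\ell\geq1$, put $L:=\ell+1$, and
define
\[
  f_0(n):=n
  \qquad\text{and}\qquad
  f_h(n):=\bigl(4^\ell f_{h-1}(n)\bigr)^L\quad\text{for }h\geq1\,.
\]
Since $4^Lf_h(n)=(4^Lf_{h-1}(n))^L$, we have
\begin{equation}\label{eq:f}
  f_h(n)=4^{-L}\bigl(4^Ln\bigr)^{L^h}\,.
\end{equation}
In particular, $f_h$ is increasing, $f_h(n)\geq n$, and
$f_h(n)+f_h(n')\leq f_h(n+n')$.

\begin{lemma}\label{lem:weight}
  If $\qbl(\varphi)\leq\ell$ and $\bd(\varphi)\leq h$, then
  $\wt(\varphi)\leq f_h(|\varphi|)$.
\end{lemma}
\begin{proof}
  We use induction on $n:=|\varphi|$, for all $h$ at once. The
  hypotheses pass to subformulas, so Lemmas~\ref{lem:atom}
  and~\ref{lem:bool} settle atomic formulas and all Boolean connectives.

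  Let $\varphi$ begin with the quantifier $Q$. Call a $Q$-quantifier of
  $\varphi^*$ \emph{outer} if it lies in the scope of no
  $\dual$-quantifier. There are $j\leq\ell$ outer quantifiers. Together
  with $\wedge$ and $\vee$, they build $\varphi^*$ from \emph{pieces}
  that are literals or begin with $\dual$. Each piece is $\eta^*$ or
  $(\neg\eta)^*$ for a proper subformula $\eta$ of $\varphi$, and
  $\bd(\eta)\leq h-1$ because a $Q$-block precedes the piece. Give the
  outer quantifiers distinct fresh variables and move them to the front.
  This turns $\varphi^*$ into an equivalent formula
  $Qy_1\dots Qy_j\,\vartheta$, where $\vartheta$ is a Boolean
  combination of renamed pieces.

  Expanding $\leftrightarrow$ may have created many pieces, but
  repetitions cost nothing in Lemma~\ref{lem:bool}. Sort the pieces into
  $j$ groups by the nearest outer quantifier above them, and consider
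  one group. Its quantifier is a copy of a quantifier of $\varphi$. The
  scope of the latter is a Boolean combination of non-overlapping
  subformulas, each of which is atomic or begins with a quantifier. The
  pieces of the group stem from some of these, say
  $\eta_1,\dots,\eta_g$, and they all undergo the same renaming. Up to
  negation and logical equivalence, the group thus consists of one
  renamed copy of each $\eta_i$. By the induction hypothesis, these
  copies have total weight at most
  $\sum_i f_{h-1}(|\eta_i|)\leq f_{h-1}(n)$.

  Summing over the groups gives
  $\wt(\vartheta)\leq\ell f_{h-1}(n)\leq2^\ell f_{h-1}(n)$. By
  Lemma~\ref{lem:block},
  $\wt(\varphi)\leq(4^\ell f_{h-1}(n))^{\ell+1}=f_h(n)$.
\end{proof}

\subsection{Main Result}

\begin{theorem}[Klaedtke]\label{thm:main}
  For every PA formula $\varphi$ of length $n$, the minimal DWA has at
  most $2^{n^{(\qbl(\varphi)+1)^{\qa(\varphi)+4}}}$ states.
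\end{theorem}
\begin{proof}
  If $\varphi$ is quantifier-free, the claimed bound is $2^n$. By
  Lemmas~\ref{lem:dwa} and~\ref{lem:atom}, an atomic subformula of
  length $n_i$ has a DWA with at most $2^{n_i}$ states. The product of
  these DWAs has at most $2^n$ states, and with the appropriate
  accepting states it represents $\sem{\varphi}$.

  Otherwise, let $a:=\qa(\varphi)$ and $\ell:=\qbl(\varphi)$. Then
  $L=\ell+1\geq2$ and $n\geq4$. By~\eqref{eq:bd},
  Lemma~\ref{lem:weight}, and~\eqref{eq:f},
  \[
    s:=\wt(\varphi)\;\leq\;f_{a+1}(n)\;\leq\;
    \tfrac1{16}\,n^{(L+1)L^{a+1}}\,.
  \]
  Since $2(L+1)\leq L^3$, it follows that
  \[
    s(s+2)\;\leq\;3s^2\;\leq\;n^{2(L+1)L^{a+1}}\;\leq\;n^{L^{a+4}}\,.
  \]
  Lemma~\ref{lem:dwa} completes the proof.
\end{proof}

\begin{remark}\label{rem:triple}
  The plain triple exponential bound does not need
  Lemma~\ref{lem:weight}. By Lemmas~\ref{lem:proj} and~\ref{lem:bool},
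  one quantifier takes weight $s$ to weight at most $4s^2$. Structural
  induction then gives $4\wt(\varphi)\leq(4n)^{2^q}$ for formulas of
  length $n$ and quantifier depth at most $q$. Hence
  $2^{(4n)^{2^{q+1}}}$ states suffice.
\end{remark}

\section{A Worst Case Example}\label{sec:worst}

Klaedtke~\cite[\S5]{Klaedtke} also showed that three exponentials are
necessary, even for nondeterministic automata. We keep his example and
give a shorter argument. The example rests on the following result of
Fischer and Rabin~\cite{FiR}. For every $n\geq0$, there are an integer
$g_n\geq2^{2^{2^{n+1}}}$ and a formula $\mathrm{Prod}_n(x,y,z)$ of length
$O(n+1)$ that defines
\[
  P_n:=\{(x,y,z)\in\Nat^3: xy=z\text{ and }x,y,z<g_n\}
\]
in $(\Nat,+)$. Restricting all variables to nonnegative values gives a
PA formula of length $O(n+1)$ for $P_n$.

\begin{theorem}
  Every nondeterministic word automaton that represents $P_n$ has at
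  least $\varrho^h$ states, where
  $h:=\lfloor2^{2^{n+1}}/(2\log_2\varrho)\rfloor$.
\end{theorem}
\begin{proof}
  We use the standard fooling set method~\cite{Birget}. Assume $h\geq1$,
  and note that $\varrho^{2h}\leq g_n$. For $0\leq i<\varrho^h$, let
  $u_i$ be a word encoding $(1,0,i)$, and let $v_i$ be the word of
  length $h$ whose tracks carry the base-$\varrho$ digits of $0$, $i$,
  and $0$. Then $\val{u_iv_j}=(\varrho^h,j,\varrho^hi)$, which lies in
  $P_n$ exactly when $i=j$. Fix an accepting run on each $u_iv_i$. If
  the runs for $i\neq j$ were in the same state after $u_i$ and $u_j$,
  then $u_iv_j$ would be accepted. So these $\varrho^h$ states are
  distinct.
\end{proof}

With Remark~\ref{rem:triple}, this shows that the worst case automata
size for formulas of length at most $n$ is $2^{2^{2^{\Theta(n)}}}$.

\section{Conclusion}\label{sec:concl}

We derived Klaedtke's bound, with its original exponent and for
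arbitrary formulas, from one invariant of sets. Two features keep the
proof short. First, a single number $m$ serves as modulus, threshold,
and bound on the coefficients, so a frame directly describes an
automaton. Second, a projection splits a set into parts whose frames
have no more terms than before and whose moduli are at most $m^4$. Like
the original theorem, the result concerns the size of the minimal
automaton and not the cost of a particular algorithm for building it.

\end{document}
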